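\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A coupling proof that the limiting eigenvalue distribution of the random Toeplitz matrix has a bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\citet{SV11} proved that the eigenvalue distribution of large random symmetric Toeplitz matrices has a limit with density at most $8$. We give a short elementary proof, which also lowers the bound to $1/\sqrt{\pi}$. It couples a Gaussian Toeplitz matrix with its own translate so that the difference has small rank.
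\end{abstract}

\section{Introduction}

Let $a_0,a_1,\ldots$ be i.i.d.\ real random variables of variance one, and form the symmetric Toeplitz matrix
\[ \bT_n=((a_{|k-\ell|}))_{0\le k,\ell<n}. \]
If $\bA$ is a real symmetric matrix with eigenvalues $\lambda_1,\ldots,\lambda_n$, listed with multiplicity, write
\[ \mu(\bA):=\frac1n\sum_{i=1}^n\delta_{\lambda_i}. \]
By Theorem~1.1 of \citet*{BDJ06}, there is a deterministic probability measure $\gamma$, the same for every law of $a_0$, such that $\mu(n^{-1/2}\bT_n)\to\gamma$ weakly, almost surely. They conjectured that $\gamma$ has a smooth density, and \citet{SV11} showed that it has a density bounded by $8$. This note gives a simpler proof of that result, with a better constant.

\begin{theorem}\label{thm:main}
The limit $\gamma$ has a density with respect to Lebesgue measure, and this density is at most $1/\sqrt\pi=0.564\ldots$
\end{theorem}

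The constant is within a factor of two of the best one, since $\gamma$ has variance $1$ and no density of variance $1$ has supremum below $1/\sqrt{12}=0.288\ldots$

The proof of \citet{SV11}, the only earlier one we know, bounds the Stieltjes transform of $\gamma$ by means of a spectral averaging theorem of \citet*{CHM96}. We count eigenvalues instead. A Gaussian Toeplitz matrix is a combination of $n$ fixed matrices of rank at most two, with independent coefficients. Adding $t$ to every coefficient moves the whole spectrum by $t$. The same change of law can be achieved by altering only about a fraction $t$ of the coefficients, and this perturbation has rank of order $tn$. Hence only of order $tn$ eigenvalues can lie in an interval of length $t$.

The ingredients have well-known sources. The decomposition is a variant of the circulant representation in \citet{SV11,SV13}. Trading a shift of the spectrum for a shift of the random coefficients, and controlling each coefficient by its rank, is the idea of \citet{Wegner81}; see \citet[Section~5.5]{Kirsch07}. Couplings were used to compare densities of states by \citet{Shamis19}, with the Ky Fan inequality in place of a rank bound. Our contribution is to apply Wegner's idea directly to the Toeplitz matrix and to carry it out by one coupling, with no resolvents and no differentiation.

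We do not address the smoothness of the density. The argument uses the fact that the identity matrix is Toeplitz, so it does not carry over as it stands to Hankel matrices, for which see \citet{BV26}.

\section{Connection between Toeplitz matrices and cosine sums}

We are free to choose the law of $a_0$, and we take it to be standard Gaussian. As in \citet{SV11}, it is convenient to double the variance on the diagonal, so put
\[ \bT_n^\circ:=\bT_n+(\sqrt2-1)a_0\bI. \]
Let $\theta_j=(j-\frac12)\pi/n$ for $1\le j\le n$. These are the frequencies of the discrete cosine transform, and they satisfy
\begin{equation}\label{eq:cos}
\sum_{j=1}^n\cos(m\theta_j)=0\qquad\text{for integers $m$ with } 0<|m|<2n.
\end{equation}
Indeed, after multiplication by $2\sin\frac{m\pi}{2n}\neq0$, the sum telescopes to $\sin(m\pi)=0$. For $x\in\R^n$, define the symmetric Toeplitz matrix
\[ \bM(x):=\frac1n\sum_{j=1}^n x_j\,\big(\big(\cos((k-\ell)\theta_j)\big)\big)_{0\le k,\ell<n}. \]

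\begin{lemma}\label{lem:rep}
Let $x,y\in\R^n$, $t\in\R$ and $\bone=(1,\ldots,1)$.
\begin{enumerate}
\item[(a)] $\bM(x+t\bone)=\bM(x)+t\bI$.
\item[(b)] $\rank(\bM(x)-\bM(y))\le 2\,\#\{j: x_j\ne y_j\}$.
\item[(c)] If $X_1,\ldots,X_n$ are independent centered Gaussians of variance $2$, then $\bM(X)$ has the same law as $n^{-1/2}\bT_n^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\bM$ is linear and $\bM(\bone)=\bI$ by \eqref{eq:cos}, which gives (a). Each summand of $\bM$ has rank at most two, because $\cos((k-\ell)\theta)=\cos k\theta\cos\ell\theta+\sin k\theta\sin\ell\theta$. This gives (b). For (c), the entries $b_k=\frac1n\sum_jX_j\cos(k\theta_j)$, $0\le k<n$, of the first row of $\bM(X)$ are centered and jointly Gaussian, with
\[ \E\, b_kb_\ell=\frac1{n^2}\sum_{j=1}^n\big[\cos((k-\ell)\theta_j)+\cos((k+\ell)\theta_j)\big]. \]
By \eqref{eq:cos}, this is $2/n$ if $k=\ell=0$, is $1/n$ if $k=\ell>0$, and is $0$ otherwise. The first row of $n^{-1/2}\bT_n^\circ$ has the same covariances.
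\end{proof}

\section{Proof of the main theorem}

Write $\mu_n:=\mu(n^{-1/2}\bT_n^\circ)$, and let $F(\bA,u):=\mu(\bA)((-\infty,u])$ be the fraction of eigenvalues of $\bA$ that are at most $u$. The bound of Theorem~\ref{thm:main} already holds, on average, for each finite $n$.

\begin{lemma}\label{lem:key}
For every $n\ge1$, $u\in\R$ and $t>0$,
\[ \E\,\mu_n\big((u-t,u]\big)\le \frac{t}{\sqrt\pi}. \]
\end{lemma}

We need two textbook facts: the rank inequality \citep[Theorem~A.43]{BS10} and the maximal coupling \citep{Lindvall92}. Their short proofs are recalled in the appendix.

\begin{proposition}\label{prop:facts}
Let $u\in\R$ and $t>0$.
\begin{enumerate}
\item[(a)] Any real symmetric $n\times n$ matrices $\bA,\bB$ satisfy
\[ F(\bA,u)-F(\bB,u)\le \tfrac1n\rank(\bA-\bB). \]
\item[(b)] There is a pair $(\xi,\eta)$ of Gaussian random variables of variance $2$, with means $0$ and $t$, such that $\Prob(\xi\ne\eta)\le t/(2\sqrt\pi)$.
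\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $(X_j,Y_j)$, $1\le j\le n$, be independent copies of $(\xi,\eta)$. Then $Y$ has the law of $X+t\bone$. By Lemma~\ref{lem:rep}(a) and (c), the matrices $\bM(X)$ and $\bM(Y)$ are distributed as $n^{-1/2}\bT_n^\circ$ and $n^{-1/2}\bT_n^\circ+t\bI$. Since $F(\bA+t\bI,u)=F(\bA,u-t)$, the rank inequality and Lemma~\ref{lem:rep}(b) give
\begin{align*}
\E\,\mu_n\big((u-t,u]\big)&=\E\big[F(\bM(X),u)-F(\bM(Y),u)\big]\\
&\le\frac1n\,\E\rank\big(\bM(X)-\bM(Y)\big)\le\frac2n\sum_{j=1}^n\Prob(X_j\ne Y_j)\le\frac t{\sqrt\pi}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measure $\mu_n$ is the translate of $\mu(n^{-1/2}\bT_n)$ by $(\sqrt2-1)a_0/\sqrt n$, which tends to $0$. So $\mu_n\to\gamma$ weakly, almost surely. For a bounded open interval $J$, the portmanteau theorem, Fatou's lemma and Lemma~\ref{lem:key} yield
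\[ \gamma(J)\le\E\liminf_{n\to\infty}\mu_n(J)\le\liminf_{n\to\infty}\E\,\mu_n(J)\le\frac{|J|}{\sqrt\pi}. \]
Covering by open intervals extends the bound $\gamma(J)\le|J|/\sqrt\pi$ to all Borel sets $J$, and the theorem follows.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:facts}]
(a) Let $U$ be spanned by the eigenvectors of $\bA$ with eigenvalue at most $u$, and $V$ by those of $\bB$ with eigenvalue greater than $u$. A unit vector $\bv\in U\cap V\cap\ker(\bA-\bB)$ would satisfy $u\ge\langle\bv,\bA\bv\rangle=\langle\bv,\bB\bv\rangle>u$. So the intersection is trivial, and the three codimensions add up to at least $n$:
\[ \big(n-nF(\bA,u)\big)+nF(\bB,u)+\rank(\bA-\bB)\ge n. \]

(b) Let $\phi(s)=e^{-s^2/4}/(2\sqrt\pi)$, $\phi_t(s)=\phi(s-t)$, $h=\min(\phi,\phi_t)$ and $p=1-\int h$. With probability $1-p$, draw $\xi=\eta$ from the density $h/(1-p)$. Otherwise draw $\xi$ from $(\phi-h)/p$ and $\eta$ from $(\phi_t-h)/p$. The marginal densities are then $\phi$ and $\phi_t$. As $\phi\ge\phi_t$ exactly on $(-\infty,t/2]$,
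\[ \Prob(\xi\ne\eta)\le p=\int_{-\infty}^{t/2}(\phi-\phi_t)=\int_{-t/2}^{t/2}\phi\le\frac t{2\sqrt\pi}.\qedhere \]
\end{proof}

\end{document}
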